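\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
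\newcommand{\mK}{\mathcal{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\wid}{width}

\begin{document}

\title{\textsc{Higher Test Categories and the Street--Roberts Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the families of shapes which present $(\infty,\infty)$-categories by a condition on ordinary homotopy types.
A full subcategory is dense if and only if its nerve computes classifying spaces, as in Grothendieck's theory of test categories, and also if and only if every $(\infty,\infty)$-category is some colimit of its objects.
Consequently every nerve which is correct on homotopy types, such as Street's, becomes fully faithful once all functors between its shapes are admitted as operators.
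We then prove that markings cannot replace these operators: for $n\geq 2$, the category of not necessarily univalent $(\infty,n)$-categories is not a localization of marked simplicial spaces, whatever shapes and axioms one chooses.
The obstruction is a tensor nilpotence invariant of the indexing category.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentations of higher categories}
Most models of higher category theory begin with a supply of shapes.
One chooses a small category $A$ and a functor $F:A\to\infty\Cat$,\footnote{As in \cite{GH}, an $n$-category is an $(\infty,n)$-category, and it need not be univalent (Rezk complete) unless we say so.} and studies an $\infty$-category $X$ through its nerve
\[
\N_F(X)=\Map(F(-),X):A^\op\to\mS.
\]
The functor $F$ is {\em dense} if $\N_F$ is fully faithful, in which case $\infty\Cat$ is a localization of presheaves on $A$.

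Joyal's category $\Theta$ is dense by the work of Rezk \cite{Rezk}.
So are the full subcategories of oriented cubes, by Campion \cite{Campion}, and of orientals, by Masuda \cite{Masuda} and Gepner--Heine \cite{GH}.
The proofs for cubes and orientals construct explicit retractions onto the objects of $\Theta$.
Gepner and Heine develop a nerve theorem for dense families of oriented polytopes, and leave aside the study of general dense subcategories and of higher test categories.
These are the subject of this paper.

\subsection{Test categories}
In Grothendieck's theory \cite{Grothendieck,Maltsiniotis}, the key property of a family of contractible shapes is asphericity: the nerve of a contractible object should be contractible.
This condition makes sense for higher categories.
Every $\infty$-category $X$ has a classifying space $|X|$, obtained by inverting all of its cells, and one can ask that the map
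\[
\colim_{F(a)\to X}|F(a)|\to |X|
\]
be an equivalence.
When the shapes are weakly contractible, the source is the homotopy type of the nerve $\N_F(X)$.

Asphericity looks much weaker than density, since the classifying space forgets the direction of every cell.
We will see that for full subcategories the two notions coincide.

\subsection{The Street--Roberts conjecture}
Street's cosimplicial object of orientals $\bDelta^\bullet$ \cite{Street} is aspherical \cite{AM}, but it is not dense.
There are two ways to enlarge its indexing category.

The classical one, due to Roberts and Street, adds thin simplices.
It replaces $\Delta$ by a category $\Delta^+$ whose presheaves are the prestratified, or marked, simplicial spaces.
It leads to Verity's description of strict $\infty$-categories \cite{Verity} and to Loubaton's description of univalent $\infty$-categories \cite{Loubaton}.
Gepner and Heine propose a common generalization: assuming a conjecture on thin simplices, they state that the marked nerve $\infty\Cat\to\mP(\Delta^+)$ is fully faithful on all $\infty$-categories \cite[\S 3.4]{GH}.

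The oriented one, introduced in \cite{GH}, keeps the shapes and allows all functors between them.
We show that the oriented method succeeds for every aspherical family of shapes, and that thin simplices cannot present $\infty\Cat$ for any family of shapes.

\subsection{Main results}
Let $1\leq n\leq\infty$ and let $\mK$ be either $n\Cat$ or its full subcategory $n\Cat^\univ$ of univalent $n$-categories.

\begin{theorem}[Theorem \ref{density}]\label{A}
For a small full subcategory $\mO\subset\mK$ the following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\mO$ is dense.
\item Every object of $\mK$ is the colimit of some diagram in $\mO$.
\item For every $X\in\mK$ the map $\colim_{O\in\mO_{/X}}|O|\to|X|$ is an equivalence.
\item For every $\theta\in\Theta_n$ the space $\colim_{O\in\mO_{/\theta}}|O|$ has the rational homology of a point.
\item Every $\theta\in\Theta_n$ is a retract of an object of $\mO$.
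\end{enumerate}
\end{theorem}

The equivalence of (1) and (5) is recorded by Campion \cite[\S 1]{Campion}.
What is new is that each of (2), (3) and (4) forces density.
For instance, a family of weakly contractible shapes is dense precisely when all the categories $\mO_{/\theta}$ are weakly contractible.

In a general category (2) does not imply (1): every vector space is a sum of lines, but the line is not dense.
For higher categories the implication is witnessed by finite objects.

\begin{theorem}[Theorem \ref{witness}]
For every $\theta\in\Theta_n$ there is a gaunt $n$-category $\theta^\pm$ with finitely many nonidentity cells such that, whenever $\theta^\pm$ is written as a colimit in $\mK$, some term of the diagram has $\theta$ as a retract.
\end{theorem}

The asphericity argument does not need the subcategory to be full.
It therefore gives an oriented Street--Roberts theorem for every nerve which computes homotopy types.

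\begin{corollary}[Corollary \ref{fullimage}]
Let $F:A\to\mK$ be a functor from a small category whose values are weakly contractible.
If $\N_F(\theta)$ is weakly contractible for every $\theta\in\Theta_n$, then the full subcategory spanned by the values of $F$ is dense.
\end{corollary}

For the orientals, this deduces density from the Ara--Maltsiniotis comparison of nerves, without constructing any retraction by hand.

Our second main result concerns arbitrary dense functors.
We attach to every small category $A$ a number $\wid(A)$, which counts pairwise orthogonal non-nilpotent extension classes among the rational representations of $A$.

\begin{theorem}[Theorems \ref{lowerbound} and \ref{nomarking}]\label{B}
If $n\Cat$ is a localization of $\mP(A)$, then $n\leq\wid(A)$.
The categories of simplices and of cubes with one connection, with or without markings, have width at most $1$.
In particular:
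\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item For $2\leq n\leq\infty$, no functor $\Delta^+\to n\Cat$ has a fully faithful nerve.
\item If $n\Cat$ is a localization of the category of diagrams of marked simplicial spaces indexed by a finite poset $P$, then $P$ has at least $n$ elements. For $\infty\Cat$ no finite poset suffices.
\end{enumerate}
\end{theorem}

Thus the conclusion drawn in \cite[\S 3.4]{GH} from the conjecture made there is false, and it cannot be recovered by changing the orientals or the complicial axioms.
This is consistent with the theorems of Verity and Loubaton.
Our obstruction uses that the classifying space of the $j$-core commutes with colimits, which is special to the homotopical, non-univalent theory.

For strict $n$-categories, where markings do suffice, we show that they cannot be dropped: no simplicial nerve of strict $2$-categories is fully faithful (Proposition \ref{strict}).

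\subsection{Relation to other work}
Besides the presentations above, Barwick and Schommer-Pries \cite{BSP} study several dense subcategories of gaunt $n$-categories.
Non-univalent $n$-categories are the flagged higher categories of Ayala--Francis \cite{AF}.
For marked simplicial and cubical objects see \cite{OR} and \cite{CKM}.
Condition (2) of Theorem \ref{A} is studied for ordinary categories in \cite{ABCPR}.

Our proofs adapt two familiar ideas.
The asphericity criterion is a form of Brouwer's no-retraction theorem, and rests on Berger's observation that the objects of $\Theta$ are balls \cite{Berger}.
The definition of width is suggested by the nilpotence theorems of tensor triangular geometry, in the form given by Balmer \cite{Balmer}.

We do not classify the dense functors which fail to be full; for these we obtain only necessary conditions.
In particular, we do not know whether $\infty\Cat$ is a localization of $k$-fold simplicial spaces for some finite $k\geq 2$.

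\subsection{Notation and terminology}
A category is an $(\infty,1)$-category, and it is {\em ordinary} if its mapping spaces are sets.
Throughout, $1\leq n\leq\infty$ and $\infty-1=\infty$.

\begin{notation}
We use the following conventions.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\mS$ is the category of spaces and $\mP(A)=\Fun(A^\op,\mS)$.
\item For $F:A\to\mK$ and $X\in\mK$ we write $A_{/X}$ for the category of pairs $(a,F(a)\to X)$. Thus $F$ is dense if and only if $\colim_{A_{/X}}F(a)\to X$ is an equivalence for every $X$.
\item A localization is a functor with a fully faithful right adjoint. So $\mK$ is a localization of $\mP(A)$ if and only if there is a dense functor $A\to\mK$. A functor which universally inverts a class of morphisms is called a Dwyer--Kan localization.
\item $\bD^k$ is the $k$-disk, and the core $\iota_j:n\Cat\to j\Cat$ is right adjoint to the inclusion.
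\item An $n$-category is gaunt if it is strict and univalent.
\item $\mD(\bQ)$ is the derived category of $\bQ$, graded homologically.
\end{enumerate}
\end{notation}

\section{The homotopy type of a higher category}

\subsection{Thetas and classifying spaces}

\begin{notation}
For $(n-1)$-categories $Y_1,\ldots,Y_p$ let $[p](Y_1,\ldots,Y_p)$ be the $n$-category with objects $0,\ldots,p$ in which $\Mor(i,j)$ is $Y_{i+1}\times\cdots\times Y_j$ for $i\leq j$ and is empty for $i>j$.
The suspension of $Y$ is $S(Y)=[1](Y)$.

Let $\Theta_0=\{\bD^0\}$, let $\Theta_n$ be the full subcategory of the $[p](\theta_1,\ldots,\theta_p)$ with $p\geq0$ and $\theta_i\in\Theta_{n-1}$, and let $\Theta=\Theta_\infty$ be their union.
The {\em size} of a theta is defined by
\[
d([p](\theta_1,\ldots,\theta_p))=p+d(\theta_1)+\cdots+d(\theta_p).
\]
Each theta is the colimit of a zigzag of disks, its {\em globular decomposition}.
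For $p\geq1$ this zigzag is obtained by suspending those of the $\theta_i$ and joining the results along copies of $\bD^0$.
\end{notation}

We will use the following known facts.

\begin{theorem}\label{recall}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The nerve $\N:n\Cat\to\mP(\Theta_n)$ is fully faithful, with image the presheaves which send globular decompositions to limits. Strict $n$-categories correspond to the set-valued presheaves among these, and spaces to the constant ones. The subcategory $n\Cat^\univ\subset n\Cat$ is reflective.
\item The $n$-category $[p](Y_1,\ldots,Y_p)$ is the iterated pushout $S(Y_1)\vee\cdots\vee S(Y_p)$ in $n\Cat$. A functor $S(Y)\to X$ is the same as two objects $x,x'$ and a functor $Y\to\Mor_X(x,x')$.
\item The category $\Theta_n^\op$ is sifted.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite{Rezk} and \cite[\S\S 2.4--2.5]{GH}, and for (2) see \cite[\S 2.2]{GH}.
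Statement (3) says that $\Theta_n$ is totally aspherical, which is proved in \cite{CM}.
\end{proof}

\begin{notation}
From now on $\mK$ is any reflective full subcategory of $n\Cat$ which contains the spaces and the gaunt $n$-categories.
For $Y\in\mP(\Theta_n)$ let $|Y|=\colim_{\Theta_n^\op}Y$, and for $X\in\mK$ let $|X|=|\N X|$.
We call $X$ {\em weakly contractible} if $|X|$ is contractible.
\end{notation}

\begin{remark}\label{realization}
The functor $|-|:\mK\to\mS$ is left adjoint to the inclusion of spaces, and so preserves colimits.
It preserves finite products by Theorem \ref{recall}(3), and it sends every theta to a point.
The universal property of $S(Y)$ gives a natural bipointed equivalence $|S(Y)|\simeq\Sigma|Y|$, where $\Sigma$ is the unreduced suspension.
\end{remark}

\subsection{Boundaries}

\begin{definition}
For $\theta\in\Theta_n$ let $\partial\theta\subset\N\theta$ be the subpresheaf of those functors $\tau\to\theta$ which have no section.
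\end{definition}

\begin{remark}\label{nosection}
If a functor $Y\to\theta$ has no section, then neither does any composite $\tau\to Y\to\theta$.
Hence $\N Y\to\N\theta$ factors through $\partial\theta$.
\end{remark}

\begin{notation}
Let $\tau=[q](\tau_1,\ldots,\tau_q)$ be a theta and $X$ a strict $n$-category with objects $0,\ldots,p$ and no morphisms $i\to j$ for $i>j$.
A functor $f:\tau\to X$ consists of a monotone map $\alpha:[q]\to[p]$ and functors
\[
f_l:\tau_l\to\Mor_X(\alpha(l-1),\alpha(l)),\qquad 1\leq l\leq q.
\]
We say that $i\in\{1,\ldots,p\}$ is {\em covered} if $(\alpha(l-1),\alpha(l))=(i-1,i)$ for some $l$.
This index is then unique, and we denote it by $l(i)$.
The map $\alpha$ is surjective if and only if every $i$ is covered.
\end{notation}

\begin{lemma}\label{sections}
A functor $f:\tau\to\theta=[p](\theta_1,\ldots,\theta_p)$ between thetas has a section if and only if every $i$ is covered and every $f_{l(i)}:\tau_{l(i)}\to\theta_i$ has a section.
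\end{lemma}

\begin{proof}
If $g$ is a section, then $\alpha$ is surjective, and the identity of $\theta_i$ factors as
\[
\theta_i\xrightarrow{\ g\ }\prod_{g(i-1)<l\leq g(i)}\tau_l\longrightarrow\tau_{l(i)}\xrightarrow{f_{l(i)}}\theta_i .
\]
Conversely, choose a section $g$ of $\alpha$.
Define the first map in the display to be a section of $f_{l(i)}$ in the coordinate $l(i)$ and a constant functor in the other coordinates.
This defines a section of $f$.
\end{proof}

\begin{example}\label{disks}
Let $s,t:\bD^k\to\bD^{k+1}$ be the source and target inclusions.
Since $\bD^{k+1}=[1](\bD^k)$, Lemma \ref{sections} and induction on $k$ show that $s$ and $t$ induce an isomorphism of presheaves
\[
\N\bD^k\coprod_{\partial\bD^k}\N\bD^k\cong\partial\bD^{k+1},
\]
and that $\partial\bD^{k+1}$ and $\N\bD^{k+1}$ agree on $\Theta_k$.
\end{example}

The next proposition follows from Berger's realization of cellular sets \cite[\S 2]{Berger}.
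We include a direct proof.

\begin{proposition}\label{sphere}
For every $\theta\in\Theta_n$ there is an equivalence $|\N\theta/\partial\theta|\simeq S^{d(\theta)}$.
\end{proposition}

\begin{proof}
We use induction on the size of $\theta=[p](\theta_1,\ldots,\theta_p)$.
For $p=0$ we have $\partial\theta=\emptyset$ and the quotient is $S^0$.
Let $p\geq 1$.

For $\sigma_1,\ldots,\sigma_p\in\Theta_{n-1}$ let $Z\subset\N[p](\sigma_1,\ldots,\sigma_p)$ be the subpresheaf of functors which are not surjective on objects, and let $\Psi(\sigma_1,\ldots,\sigma_p)$ be the quotient by $Z$.
Every element of $Z$ factors through a smallest full subcategory.
Hence $Z$ is the colimit, over the proper nonempty subsets of $\{0,\ldots,p\}$, of the nerves of the corresponding full subcategories.
These subcategories are wedges of suspensions of products of thetas, so they are weakly contractible by Remark \ref{realization}.
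Therefore $|Z|\simeq S^{p-1}$ and $|\Psi(\sigma_1,\ldots,\sigma_p)|\simeq S^p$, naturally in the $\sigma_i$.

Extend $\Psi$ along $\sigma\mapsto(\N\sigma)_+$ to a functor of $p$ pointed presheaves on $\Theta_{n-1}$ which preserves colimits in each variable.
Then
\[
|\Psi(Y_1,\ldots,Y_p)|\simeq S^p\wedge\bigwedge_i|Y_i|,\qquad
\Psi(Y_1,\ldots,Y_p)([q](\tau_1,\ldots,\tau_q))\simeq\bigvee_{\alpha:[q]\twoheadrightarrow[p]}\ \bigwedge_i Y_i(\tau_{l(i)}),
\]
because these formulas hold naturally on representables and preserve colimits in each variable.
By the second formula and Lemma \ref{sections}, the value of $\Psi$ at $Y_i=\N\theta_i/\partial\theta_i$ is $\N\theta/\partial\theta$.
The first formula completes the induction.
\end{proof}

\subsection{Cores}
The following statement holds in $n\Cat$ but not in $n\Cat^\univ$.

\begin{proposition}\label{cores}
For every finite $j\leq n$ the functor
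\[
h_j:n\Cat\to\mS,\qquad X\mapsto|\iota_jX|\simeq\colim_{\theta\in\Theta_j^\op}\Map(\theta,X)
\]
preserves colimits.
\end{proposition}

\begin{proof}
The formula on the right defines a colimit preserving functor on $\mP(\Theta_n)$.
By Theorem \ref{recall}(1) it suffices to show that $h_j$ sends globular decompositions to colimits.
We use induction on $j$, starting with $\iota_{-1}=\emptyset$ and $h_{-1}=\emptyset$.

Let $\theta=[p](\theta_1,\ldots,\theta_p)$.
Then $\iota_j\theta=[p](\iota_{j-1}\theta_1,\ldots,\iota_{j-1}\theta_p)$, so $h_j(\theta)$ is the wedge of the spaces $h_j(S(\theta_i))$ by Theorem \ref{recall}(2).
Moreover $h_j(S(Y))\simeq\Sigma h_{j-1}(Y)$ naturally in $Y$.
The functor $\Sigma$ preserves colimits of zigzags, since these are weakly contractible diagrams.
By induction, $h_j$ therefore sends the suspended globular decomposition of each $\theta_i$ to a colimit.
\end{proof}

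\section{Dense families of shapes}

\subsection{Asphericity}

\begin{definition}
A functor $F:A\to\mK$ from a small category is {\em rationally aspherical} if for every $\theta\in\Theta_n$ the space $\colim_{A_{/\theta}}|F(a)|$ has the rational homology of a point.
\end{definition}

If the values of $F$ are weakly contractible, this space is the classifying space of $A_{/\theta}$, that is, the homotopy type of $\N_F(\theta)$.
Every dense functor is rationally aspherical by Remark \ref{realization}.

\begin{theorem}\label{aspherical}
Let $F:A\to\mK$ be rationally aspherical.
Then every $\theta\in\Theta_n$ is a retract of some $F(a)$.
If moreover $A=\Delta$ and the values of $F$ are weakly contractible, then $\theta$ is a retract of $F([d(\theta)])$.
\end{theorem}

\begin{proof}
For $X\in\mK$ let $R(X)=\colim_{A_{/X}}\N F(a)$, the colimit being formed in $\mP(\Theta_n)$, and let $\rho_X:R(X)\to\N X$ be the natural map.
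By assumption, $|\rho_\tau|$ is a rational homology equivalence for every $\tau\in\Theta_n$.

Fix $\theta$ and write $d=d(\theta)$.
Let $R^\partial$ be the colimit of the $\N F(a)$ over the full subcategory of $A_{/\theta}$ of functors $F(a)\to\theta$ without a section.
By Remark \ref{nosection}, the map $R^\partial\to\N\theta$ factors through $\partial\theta$.
Let $I\subset(\Theta_n)_{/\theta}$ be the full subcategory of functors without a section, so that $\partial\theta\simeq\colim_{\tau\in I}\N\tau$.
For $\tau\in I$, no composite $F(a)\to\tau\to\theta$ has a section.
We obtain maps
\[
\colim_{\tau\in I}R(\tau)\longrightarrow R^\partial\longrightarrow\partial\theta
\]
over $\N\theta$.
As $\partial\theta\to\N\theta$ is a monomorphism, their composite agrees with $\colim_{\tau\in I}\rho_\tau$.
It thus induces a rational homology equivalence on realizations.

It follows that $|R^\partial|\to|\partial\theta|$ is surjective on rational homology.
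By Proposition \ref{sphere} we get $\widetilde H_{d-1}(|R^\partial|;\bQ)\neq0$, where for $d=0$ this means that $R^\partial$ is empty.
Since $|R(\theta)|$ has the rational homology of a point, $R^\partial$ differs from $R(\theta)$.
So some functor $F(a)\to\theta$ has a section.

Under the additional hypotheses, $|R(\theta)|$ is the realization of the simplicial set $\N_F(\theta)$, and $|R^\partial|$ is that of the simplicial subset of functors without a section.
The relative homology of this pair is nonzero in degree $d$.
Hence some $d$-simplex lies outside the subset.
\end{proof}

\subsection{Signed thetas}
We now turn to colimits which are not assumed to be canonical.
We double the cells of a theta in such a way that composition forgets the doubling.

\begin{construction}
We define inductively, for $\theta=[p](\theta_1,\ldots,\theta_p)\in\Theta_n$, a gaunt $n$-category $\theta^\pm$ and a functor $\pi:\theta^\pm\to\theta$.
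The objects of $\theta^\pm$ are $0,\ldots,p$, and
\[
\Mor_{\theta^\pm}(i,j)=
\begin{cases}
\{\pm1\}\times\theta_j^\pm & \text{if } j=i+1,\\
\Mor_\theta(i,j) & \text{otherwise.}
\end{cases}
\]
The functor $\pi$ is the identity on objects.
On morphism categories it is the projection $\{\pm1\}\times\theta_j^\pm\to\theta_j$ in the first case and the identity in the second.
For $i<j<k$, composition is given by applying $\pi$ and composing in $\theta$.
This is associative because composition in $\theta$ is.
In particular, $(\bD^0)^\pm=\bD^0$.

The group $\Gamma_\theta=\prod_{i=1}^p(\{\pm1\}\times\Gamma_{\theta_i})\cong\{\pm1\}^{d(\theta)}$ acts on $\theta^\pm$ over $\theta$.
Its $i$-th factor acts on $\Mor(i-1,i)$ in the evident way, and trivially on all other morphism categories.
Let $\chi:\Gamma_\theta\to\{\pm1\}$ be the product of the coordinates.
\end{construction}

\begin{example}
The category $[1]^\pm$ consists of two parallel arrows, and its classifying space is a circle.
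The category $[2]^\pm$ has two arrows $0\to1$, two arrows $1\to2$ and one arrow $0\to2$.
Its classifying space is a $2$-sphere.
\end{example}

\begin{lemma}\label{lifts}
Let $f:\tau\to\theta$ be a functor between thetas.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item If $f$ has a section, then $\Gamma_\theta$ acts simply transitively on the set of lifts of $f$ along $\pi$.
\item If $f$ has no section, then every lift of $f$ is fixed by some $\gamma\in\Gamma_\theta$ with $\chi(\gamma)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size of $\theta$.
Since thetas are connected, a lift of $f$ consists of a sign and a lift of $f_{l(i)}$ to $\theta_i^\pm$ for every covered index $i$.
If $f$ has a section, then by Lemma \ref{sections} all indices are covered and all $f_{l(i)}$ have sections.
This gives (1).

Otherwise there are two cases.
If some $i$ is not covered, then the whole $i$-th factor of $\Gamma_\theta$ fixes every lift.
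If some $f_{l(i)}$ has no section, then the induction hypothesis provides a suitable $\gamma$ in $\Gamma_{\theta_i}\subset\Gamma_\theta$.
\end{proof}

\begin{proposition}\label{class}
Let $Z\subset\N(\theta^\pm)$ be the preimage of $\partial\theta$.
The map $H_{d(\theta)}(|Z|;\bQ)\to H_{d(\theta)}(|\theta^\pm|;\bQ)$ is not surjective.
\end{proposition}

\begin{proof}
The idempotent $e=2^{-d(\theta)}\sum_\gamma\chi(\gamma)\gamma$ acts on the presheaves of vector spaces $\bQ[Z]\subset\bQ[\N(\theta^\pm)]$.
By Lemma \ref{lifts}(2) we have $e\bQ[Z]=0$.
By Lemma \ref{lifts}(1) the functor $\pi$ has a section $g$, and $f\mapsto e(gf)$ defines an isomorphism of presheaves
\[
\bQ[\N\theta]/\bQ[\partial\theta]\cong e\bQ[\N(\theta^\pm)].
\]
Now take colimits over $\Theta_n^\op$ in $\mD(\bQ)$.
We find that $eH_*(|Z|;\bQ)=0$, whereas $eH_{d(\theta)}(|\theta^\pm|;\bQ)\cong\bQ$ by Proposition \ref{sphere}.
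\end{proof}

\begin{theorem}\label{witness}
Let $\theta\in\Theta_n$ and let $Y:J\to\mK$ be a small diagram.
If $\theta^\pm$ is a retract of $\colim Y$, then $\theta$ is a retract of some $Y_j$.
\end{theorem}

\begin{proof}
Let $r:\colim Y\to\theta^\pm$ be a retraction.
Suppose that none of the composites $Y_j\to\theta^\pm\to\theta$ has a section.
By Remark \ref{nosection}, the map $\colim_j\N Y_j\to\N(\theta^\pm)$ in $\mP(\Theta_n)$ then factors through the subpresheaf $Z$ of Proposition \ref{class}.
Since
\[
|\colim_j\N Y_j|\simeq\colim_j|Y_j|\simeq|\colim Y|,
\]
the map $|r|$ factors through $|Z|$.
But $|r|$ has a section, which contradicts Proposition \ref{class}.
\end{proof}

\subsection{The density theorem}

\begin{theorem}\label{density}
For a small full subcategory $\mO\subset\mK$ the following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\mO$ is dense.
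\item Every object of $\mK$ is the colimit of some small diagram in $\mO$.
\item For every $X\in\mK$ the map $\colim_{O\in\mO_{/X}}|O|\to|X|$ is an equivalence.
\item The inclusion $\mO\subset\mK$ is rationally aspherical.
\item Every $\theta\in\Theta_n$ is a retract of an object of $\mO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) by definition and (3) by Remark \ref{realization}, and (3) implies (4).
Theorem \ref{witness} shows that (2) implies (5), and Theorem \ref{aspherical} shows that (4) implies (5).

That (5) implies (1) is the argument of \cite{Campion}.
The full subcategory $\mO\cup\Theta_n$ is dense because it contains the dense subcategory $\Theta_n$.
It has the same idempotent completion as $\mO$, so restriction $\mP(\mO\cup\Theta_n)\to\mP(\mO)$ is an equivalence.
\end{proof}

We obtain the general form of the oriented Street--Roberts theorem.

\begin{corollary}\label{fullimage}
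If $F:A\to\mK$ is rationally aspherical, then the full subcategory of $\mK$ spanned by its values is dense.
\end{corollary}

\begin{proof}
Combine Theorems \ref{aspherical} and \ref{density}.
\end{proof}

\begin{example}
Ara and Maltsiniotis \cite{AM} prove that the Street nerve of a strict $\infty$-category $X$ has the homotopy type $|X|$.
The orientals are weakly contractible, so $\bDelta^\bullet:\Delta\to\infty\Cat$ is rationally aspherical.
Hence every theta $\theta$ is a retract of $\bDelta^{d(\theta)}$, and the orientals are dense, as first shown in \cite{Masuda,GH}.
\end{example}

Grothendieck's test categories are defined in terms of presheaves of sets.
The criterion applies to these as well.

\begin{corollary}
Let $n<\infty$ and let $\mO\subset n\Cat^\univ$ be a small full subcategory of gaunt $n$-categories.
Consider the realization functor
\[
\Fun(\mO^\op,\Set)\subset\mP(\mO)\to n\Cat^\univ.
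\]
The following are equivalent: this functor is a Dwyer--Kan localization; it is essentially surjective; the inclusion of $\mO$ is rationally aspherical.
\end{corollary}

\begin{proof}
The first condition implies the second, and the second implies the third by Theorem \ref{density}.
Assume the third.
Then $\Theta_n$ lies in the idempotent completion of $\mO$.
The realization functor factors through the restriction $\mP(\mO)\to\mP(\Theta_n)$, as one checks on representables.
The restriction $\Fun(\mO^\op,\Set)\to\Fun(\Theta_n^\op,\Set)$ has a fully faithful right adjoint, so it is a Dwyer--Kan localization.
The functor $\Fun(\Theta_n^\op,\Set)\to n\Cat^\univ$ is a Dwyer--Kan localization by Ara's Quillen equivalence between $n$-quasi-categories and Rezk $\Theta_n$-spaces \cite{Ara}.
Hence so is the composite.
\end{proof}

\section{Marked nerves}

\subsection{The width of a category}

\begin{notation}
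For a small category $A$ let $\mD(A)=\Fun(A^\op,\mD(\bQ))$.
We equip it with the pointwise tensor product, whose unit is denoted by $\tu$.
\end{notation}

\begin{definition}
A morphism $x:M\to M'$ in $\mD(A)$ is {\em positive} if there is an $r\geq 0$ such that, for all $a\in A$, the homology of $M(a)$ lies in degrees $[-r,0]$ and that of $M'(a)$ lies in degrees $\geq1$.
It is {\em nilpotent} if $x^{\otimes k}=0$ for some $k\geq1$.
\end{definition}

\begin{remark}
Positive morphisms are stable under tensor products and under restriction along functors.
They vanish on the homology at every object of $A$.
Classes in $\mathrm{Ext}^{>0}$ between presheaves of vector spaces are the basic examples.
\end{remark}

\begin{definition}
The {\em width} of $A$ is the supremum of the numbers $m$ for which there are positive morphisms $x_1,\ldots,x_m$ in $\mD(A)$, none of them nilpotent, such that $x_i\otimes x_j=0$ for all $i\neq j$.
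\end{definition}

\subsection{The homology of cores}
We construct one such morphism for each categorical dimension.
Throughout this subsection, $\mC\subset n\Cat$ is a small full subcategory containing $\Theta_n$, and $i,j$ are integers with $1\leq i,j\leq n$.

\begin{notation}
For $X\in\mC$ let $\bQ[X]\in\mD(\mC)$ be the presheaf of rational chains on $\Map(-,X)$.
If $X$ is strict, this is a presheaf of vector spaces.
We have $\bQ[\bD^0]=\tu$.
Let
\[
\Phi_j:\mD(\mC)\to\mD(\bQ),\qquad \Phi_j(M)=\colim_{\theta\in\Theta_j^\op}M(\theta).
\]
This functor preserves colimits, and it is symmetric monoidal because $\Theta_j^\op$ is sifted.
It sends $\bQ[X]$ to the rational chains $C_*(h_j(X))$.
\end{notation}

\begin{lemma}\label{factor}
Let $F:A\to n\Cat$ be a dense functor with values in $\mC$.
Then $\Phi_j$ is the composite of the restriction $F^*:\mD(\mC)\to\mD(A)$ and an exact functor $\mD(A)\to\mD(\bQ)$.
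\end{lemma}

\begin{proof}
Let $\Phi'_j:\mD(A)\to\mD(\bQ)$ be the colimit preserving $\bQ$-linear extension of $a\mapsto C_*(h_jF(a))$.
By Proposition \ref{cores} and density, there are equivalences
\[
\Phi_j'F^*\bQ[X]\simeq\colim_{A_{/X}}C_*(h_jF(a))\simeq C_*(h_j(X))\simeq\Phi_j\bQ[X],
\]
natural in $X\in\mC$.
A colimit preserving $\bQ$-linear functor on $\mD(\mC)$ is determined by its restriction to $\mC$, so $\Phi'_jF^*\simeq\Phi_j$.
\end{proof}

\begin{construction}\label{classes}
The differences $\delta=t-s$ of the target and source inclusions define a complex of presheaves
\[
U_j=\bigl(\bQ[\bD^0]\xrightarrow{\delta}\bQ[\bD^1]\xrightarrow{\delta}\cdots\xrightarrow{\delta}\bQ[\bD^j]\bigr),
\]
with $\bQ[\bD^k]$ in degree $-k$.
Let $u_j$ be the projection onto the first term, and form the cofiber sequence
\[
U_j\xrightarrow{u_j}\tu\xrightarrow{v_j}V_j
\]
in $\mD(\mC)$.
The homology of $V_j$ lies in degrees $\geq1-j$.

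Let $K$ be the image of $(s,t):\tu\oplus\tu\to\bQ[\bD^1]$, and let $y:\bQ[\bD^1]/K\to K[1]$ be the connecting morphism.
\end{construction}

\begin{proposition}\label{detect}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\Phi_i(u_j)\neq0$ if $i\geq j$.
\item $\Phi_i(v_j)\neq0$ if $i<j$.
\item $\Phi_i(y)\neq0$.
\item $u_j\otimes v_j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\leq i$ the disk $\bD^k$ belongs to $\Theta_i$, so $\Phi_i$ inverts the augmentation $\bQ[\bD^k]\to\tu$.

(1) The augmentations annihilate $\delta$, so they define a map $U_j\to\bigoplus_{k=0}^j\tu[-k]$.
For $i\geq j$ this map is inverted by $\Phi_i$.
The morphism $u_j$ is its composite with the projection onto the summand $\tu$.

(2) It suffices to show that $\Phi_i(u_j)=0$, since $\Phi_i(v_j)$ is then split injective with source $\bQ$.
As $u_j$ factors through $u_{i+1}$, we may assume that $j=i+1$.
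Restrict the complex $U_{i+1}$ to $\Theta_i$.
By Example \ref{disks}, its cycles in degree $-k$ are the linearization of $\partial\bD^k$, for all $0\leq k\leq i+1$.
In degree $0$ there are therefore no nonzero cycles.
For $k\geq1$, dividing by the image of $\delta$ identifies the two hemispheres of $\partial\bD^k$, so the homology in degree $-k$ is $\bQ[\bD^{k-1}]$.
Since $k-1\leq i$, the complex $\Phi_i(U_{i+1})$ is an iterated extension of the $\bQ[-k]$ for $1\leq k\leq i+1$.
It has no homology in degree $0$, so every map from it to $\Phi_i(\tu)=\bQ$ vanishes.

(3) On $\Theta_i$ we have $K=\tu\oplus\tu$.
Hence $\Phi_i(K)\to\Phi_i(\bQ[\bD^1])$ is a map $\bQ^2\to\bQ$.
It is not injective, so the connecting morphism is nonzero.

(4) The tensor product of a morphism to the unit with a morphism from the unit is their composite, and $v_ju_j=0$.
\end{proof}

\begin{theorem}\label{lowerbound}
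If there is a dense functor $F:A\to n\Cat$, then $\wid(A)\geq n$.
\end{theorem}

\begin{proof}
Choose $\mC$ to contain the values of $F$, and let $m\leq n$ be a positive integer.
For $1\leq j\leq m$ consider the morphism
\[
w_j=u_1\otimes\cdots\otimes u_j\otimes v_{j+1}\otimes\cdots\otimes v_m\otimes y^{\otimes m^2}
\]
of $\mD(\mC)$.
Its source is bounded and lies in degrees $\leq0$.
Its target lies in degrees $\geq m^2-\sum_{l=1}^m(l-1)\geq1$.
So $x_j=F^*w_j$ is positive.

For $i<j$, the morphism $w_i$ has $v_j$ as a tensor factor and $w_j$ has $u_j$ as a tensor factor.
Thus $x_i\otimes x_j=0$ by Proposition \ref{detect}(4).

By Proposition \ref{detect}(1)--(3), the functor $\Phi_j$ is nonzero on every tensor factor of $w_j$.
A tensor product of nonzero morphisms of $\mD(\bQ)$ is nonzero, so $\Phi_j(w_j^{\otimes k})\neq0$ for all $k$.
By Lemma \ref{factor}, $x_j$ is not nilpotent.
Hence $\wid(A)\geq m$.
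\end{proof}

\subsection{Simplices and cubes}

\begin{definition}
A small ordinary category $B$ is a {\em Dold--Kan category} if $B^\op$ is sifted and there is an equivalence between presheaves of rational vector spaces on $B$ and nonnegatively graded chain complexes, under which the colimit functor corresponds to $H_0$.
\end{definition}

\begin{example}
The simplex category $\Delta$ is a Dold--Kan category.
So is the category of cubes with one connection.
For the latter, the equivalence with chain complexes is due to Brown--Higgins \cite{BH}, and siftedness is due to Maltsiniotis \cite{Maltsiniotis2}.
\end{example}

\begin{proposition}\label{doldkan}
A Dold--Kan category $B$ has width at most $1$.
\end{proposition}

\begin{proof}
The functor $\phi=\colim_{B^\op}:\mD(B)\to\mD(\bQ)$ is symmetric monoidal.
We show that it is nonzero on every nonzero positive morphism.
The tensor product of two nonzero positive morphisms is then nonzero, which proves the proposition.

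Identify $\mD(B)$ with the derived category of the abelian category of nonnegatively graded chain complexes.
Then $\phi$ is the left derived functor of $H_0$, which is the total complex functor.
Let $M'\in\mD(B)$ have homology in degrees $\geq1$.
Represent it by a double complex $M'_{b,c}$, where $b\geq0$ is the Dold--Kan degree and $c\geq1$.
For $M\in\mD(B)$ let $G(M)$ be the fiber of the map of mapping spectra
\[
\map(M,M')\to\map(\phi M,\phi M').
\]
It suffices to show that $G(M)$ is $1$-connective whenever $M$ is bounded and lies in degrees $\leq0$.

The functor $G$ sends colimits to limits.
The $1$-connective spectra are closed under extensions, suspensions and products.
We may therefore assume that $M$ is a presheaf of vector spaces, that is, a single chain complex.
Every chain complex is a direct sum of complexes $T^a$, consisting of $\bQ$ in degree $a\geq0$, and $E^a$, consisting of the identity of $\bQ$ in degrees $a$ and $a-1\geq0$.
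So we may assume that $M$ is one of these.

The complex $E^a$ is projective and $\phi(E^a)=0$.
Hence $G(E^a)=M'_{a,*}$, which is $1$-connective.

The complex $T^a$ has the projective resolution $T^0\to E^1\to\cdots\to E^a$.
This gives an equivalence $\map(T^a,M')\simeq\Tot(M'_{\leq a,*})[-a]$, while $\map(\phi T^a,\phi M')\simeq\Tot(M')[-a]$.
The map induced by $\phi$ agrees with the inclusion up to a nonzero scalar.
Indeed, both are natural in $M'\in\mD(B)$, and under the Yoneda lemma both correspond to nonzero elements of $H_a(T^a)=\bQ$.
Therefore
\[
G(T^a)\simeq\Tot(M'_{>a,*})[-a-1].
\]
The terms of $M'_{>a,*}$ have total degree at least $a+2$, so this is $1$-connective.
\end{proof}

\subsection{Markings}

\begin{definition}\label{marking}
Let $A$ be a small ordinary category and $B\subset A$ a full subcategory.
We say that $A$ is a {\em marking} of $B$ if for every object $z$ not in $B$ there is a monomorphism $b_z\to z$ with $b_z\in B$, such that the identity of $z$ is the only morphism to $z$ which does not factor through $b_z$.
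\end{definition}

\begin{example}
Let $\Delta^+$ be the full subcategory of stratified simplicial sets spanned by the simplices $\Delta^m$ and the thin simplices $(\Delta^m)^t$ for $m\geq1$.
The maps $\Delta^m\to(\Delta^m)^t$ exhibit $\Delta^+$ as a marking of $\Delta$.
The same holds for the variant in which a degenerate simplex carries one mark for each way of being degenerate, and for variants with any set of different kinds of marks in each dimension.
Likewise, marked cubes \cite{CKM} form a marking of the corresponding cube category.
\end{example}

\begin{remark}\label{support}
Let $\kappa:B\subset A$ be a full subcategory and $x:M\to M'$ a morphism of $\mD(A)$ which vanishes on $B$.
By adjunction, $x$ factors through the cofiber $Q$ of $\kappa_!\kappa^*M\to M$, and $Q$ vanishes on $B$.
Consequently $x\otimes x'=0$ for every morphism $x'$ such that $\mathrm{id}_Q\otimes x'=0$.
\end{remark}

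\begin{lemma}\label{markwidth}
If $A$ is a marking of $B$, then $\wid(A)\leq\wid(B)$.
\end{lemma}

\begin{proof}
It suffices to show that a positive morphism $x$ of $\mD(A)$ is nilpotent if its restriction to $B$ is.
Passing to a tensor power, we may assume that this restriction vanishes.

For $z$ not in $B$ let $L_z$ be the cokernel of the injection $\bQ[A(-,b_z)]\to\bQ[A(-,z)]$.
By Definition \ref{marking}, it takes the value $\bQ$ at $z$ and vanishes elsewhere.
If $Q\in\mD(A)$ vanishes on $B$, then $\map(L_z,Q)\simeq Q(z)$.
Choosing bases of the homology of the $Q(z)$ thus exhibits $Q$ as a sum of shifts of the $L_z$.
It follows that a morphism between objects which vanish on $B$ is zero as soon as it is zero on homology at every object.
This applies to $\mathrm{id}_Q\otimes x$, because $x$ is positive.
By Remark \ref{support} we conclude that $x\otimes x=0$.
\end{proof}

\begin{lemma}\label{posetwidth}
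If $P$ is a poset with $p<\infty$ elements, then $\wid(A\times P)\leq p\cdot\wid(A)$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, it suffices to show that a morphism $x$ of $\mD(A\times P)$ is nilpotent if its restrictions to all the $A\times\{k\}$ are.
Let $k\in P$ be minimal and $P'=P\setminus\{k\}$.
By induction on $p$, after passing to a tensor power we may assume that $x$ vanishes on $A\times P'$ and on $A\times\{k\}$.

Since $k$ is minimal, a presheaf which vanishes on $A\times P'$ is left Kan extended from $A\times\{k\}$.
So a morphism out of such a presheaf is zero if its restriction to $A\times\{k\}$ is.
Hence $\mathrm{id}_Q\otimes x=0$ for every $Q$ vanishing on $A\times P'$, and $x\otimes x=0$ by Remark \ref{support}.
\end{proof}

We obtain the following theorem.

\begin{theorem}\label{nomarking}
Let $A$ be a marking of a Dold--Kan category, for instance $\Delta$ or $\Delta^+$, and let $P$ be a poset with $p<\infty$ elements.
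If $n\Cat$ is a localization of $\Fun(P^\op,\mP(A))$, then $n\leq p$.
In particular, for $2\leq n\leq\infty$ there is no fully faithful right adjoint $n\Cat\to\mP(A)$.
\end{theorem}

\begin{proof}
The localization restricts to a dense functor $A\times P\to n\Cat$.
By Theorem \ref{lowerbound}, Lemmas \ref{posetwidth} and \ref{markwidth}, and Proposition \ref{doldkan}, we have $n\leq\wid(A\times P)\leq p$.
\end{proof}

\begin{remark}
For the marked Street nerve itself, the role of the cores can be seen directly.
The thin $m$-simplex is realized as $\bDelta^m\amalg_{\bD^m}\bD^{m-1}$.
The nerve of the poset $[3]$ is $\Delta^3$ with its four triangles and its top simplex marked, and $h_1(\bDelta^3)$ is the $1$-skeleton of a tetrahedron.
By Proposition \ref{cores}, marking a triangle fills it in.
Marking the top simplex has no effect on $h_1$, because $h_1(\bD^3)\to h_1(\bD^2)$ is an equivalence.
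So $h_1$ of the realization of this nerve is a $2$-sphere, whereas $h_1([3])$ is contractible.
\end{remark}

\subsection{The strict case}
Verity \cite{Verity} proves that the marked Street nerve of strict $\infty$-categories is fully faithful.
No other cosimplicial object achieves this without markings.

\begin{proposition}\label{strict}
For $2\leq n\leq\infty$ there is no fully faithful functor from strict $n$-categories to simplicial sets which preserves finite limits.
\end{proposition}

\begin{proof}
Suppose that $R$ is such a functor.
Let $X$ be the strict $2$-category with one object, with $(\bQ,+)$ as its monoid of $1$-cells, and with exactly one $2$-cell from any $1$-cell to any other.
Addition makes $X$ a rational vector space object, and $\iota_1X\subset X$ is a nonzero proper subobject.
Every endofunctor of $X$ is determined by an additive map $\bQ\to\bQ$, and so is multiplication by a scalar.

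Hence $M=R(X)$ is a simplicial vector space with a nonzero proper subobject, and every endomorphism of its underlying simplicial set is a scalar.
In particular its normalized complex is indecomposable and not simple.
In the notation of the proof of Proposition \ref{doldkan}, it is therefore $E^a$ for some $a\geq1$.

Maps from a simplicial set $Y$ to $M$ correspond to chain maps from the normalized chains of $Y$ to $E^a$.
These are arbitrary $\bQ$-valued functions on the nondegenerate $(a-1)$-simplices of $Y$.
For $Y=M$ there are infinitely many such simplices.
So $M$ has uncountably many endomorphisms, a contradiction.
\end{proof}

\end{document}
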